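# Separatrices of Harmonic Cross Fields: A Sharp Threshold for Quad Layouts without T-Junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross fields obtained from the Ginzburg-Landau energy are used in quadrilateral (quad) meshing, where their separatrices should cut the domain into four-sided regions. We study when this happens on a simply connected planar domain. If a canonical harmonic cross field with indices at most $1/4$ has at most four positive interior singularities, we prove that its separatrices form a quad layout without T-junctions. This covers every Ginzburg-Landau minimizer on every smooth simply connected domain. The number four is optimal: for each $d\ge5$ we construct a domain of degree $d$ whose unique minimizer has a separatrix that is dense in an open set. A smooth variant, with a local minimizer, shows that the partition theorem of Viertel and Osting fails as stated. Such failures are exceptional. For any number of singularities, a layout without T-junctions is obtained after almost any displacement of a single positive singularity.

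## 1. Introduction

A cross field assigns two unordered orthogonal lines to each point of a domain, apart from finitely many singularities. Streamline-based quad meshing computes a boundary-aligned cross field, traces the separatrices leaving its singularities, and fills each resulting region with a grid. A separatrix that never ends must be cut off. This creates a T-junction, across which the grids need not match.

Viertel and Osting [18, Theorems 5.4 and 5.7] studied this procedure for canonical harmonic cross fields with indices at most $1/4$ on simply connected domains. They state that the separatrices form a quad layout unless one of them converges to a limit cycle, and that each such separatrix costs one T-junction. One would like a guarantee that can be checked without tracing anything. In particular, does a Ginzburg-Landau minimizer always give a layout without T-junctions?

### 1.1. Contributions

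We prove in Theorem 5.3 that the separatrices form a quad layout without T-junctions whenever **at most four interior singularities are positive**. The number of corners and of negative singularities is unrestricted. The question above therefore has a positive answer in every Brouwer degree $d\le4$, and in particular on all smooth simply connected domains.

In Theorem 6.1 we show that the answer is negative in **every degree $d\ge5$**. The obstruction is a separatrix that is dense in an open set; limit cycles never occur. The same theorem gives a counterexample to [18, Theorems 5.4 and 5.7] on a domain with analytic boundary.

Beyond the threshold, we prove that the conclusion still holds **almost always**. It suffices to move one positive singularity, with the domain and all other singularities fixed (Theorem 5.6). Alternatively, almost every small polynomial perturbation of the domain works for all critical points of the renormalized energy with a bounded number of singularities (Corollary 5.7).

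## 2. Previous Work

### 2.1. Cross Field Design

The Ginzburg-Landau theory [2, 17] was brought to cross field design by Beaufort et al. [1] and by Viertel and Osting [18]. Monteil et al. [10] extend the convergence of minimizers to Lipschitz domains. Dai et al. [5] give a recent algorithm, and cite the partition into a quad layout as a guarantee.

Bunin [4] relates mesh directions to conformal flat metrics with cone points. Lei et al. [8] relate quad meshes to quartic differentials, and obtain a mesh under the *assumption* that the trajectories are finite. Section 4.1 is an explicit planar form of this known correspondence.

### 2.2. Cross Field Guided Meshing

Kowalski et al. [7] partition planar domains by tracing separatrices. Myles et al. [11] and Viertel et al. [19] cut separatrices off and work with T-junctions. Shapiro and Tahar [15] use a similar truncation for $k$-differentials on closed surfaces, where dense trajectories are a familiar phenomenon. These methods do not decide whether truncation is needed.

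### 2.3. Trajectories of Differentials

Jenkins' three-pole theorem [16, Theorem 15.2] excludes recurrence for quadratic differentials on the sphere with at most three poles. Theorem 5.3 is an analogue for cross fields, whose streamlines can cross themselves. Its proof uses the Gauss-Bonnet formula, in the manner of Teichmüller's lemma, and a sector of angle $\pi$ that also appears in [15].

For quadratic differentials with higher-order poles, a generic rotation removes recurrence [3]. Boundary alignment forbids that rotation here. We instead adapt the idea of homologous saddle connections from Masur and Zorich [9]. Lemma 5.4 is a version of the classical independence of hypergeometric integrals (see [6]), for which we include a proof.

## 3. Basic Definitions

**Assumption 3.1.** The domain $D$ is a Jordan domain bounded by finitely many $C^{1,\beta}$ arcs, $\beta>1/2$, which meet at interior angles in $(0,2\pi)$. Its outward unit normal is $\nu\in\mathbb C$.

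### 3.1. Quad Layouts

A *quad layout without T-junctions* is a finite graph in $\overline D$, containing $\partial D$, in which every face is a disk with four corners and every side of a face is a single edge. A face may be adjacent to itself. Placing a $k\times k$ grid in each face gives a mesh without hanging nodes.

### 3.2. Cross Fields

The cross represented by a unit complex number $u$ consists of the four fourth roots of $u$.

**Definition 3.2.** A *canonical harmonic cross field* is represented by
$$u(w)=e^{i\varphi(w)}\prod_{j=1}^n\Big(\frac{w-b_j}{|w-b_j|}\Big)^{d_j}.$$
Here the $b_j\in D$ are distinct, the $d_j$ are nonzero integers, and $\varphi$ is bounded and harmonic. Away from the corners, $u$ extends continuously to $\partial D$ with $u=\nu^4$.

The *index* of $b_j$ is $d_j/4$. A corner of angle $\alpha$ has index $m/4$ if $\arg u$ increases by $4(\alpha-\pi)+2\pi m$ along a vanishingly small counterclockwise arc around it. Corners with $m\neq0$ count as singularities.

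The argument principle gives $\sum d_j+\sum m_k=4$. As in [18], **all indices are assumed to be at most $1/4$**. On smooth domains Definition 3.2 agrees with [18]. When there are corners, we work on $D$ itself, whereas [18] first rounds them.

A *streamline* is a smooth curve tangent to the cross. A *separatrix* is a maximal streamline leaving a singularity. It is *finite* if it ends at a singularity or on $\partial D$, and *infinite* otherwise.

## 4. Correspondence Between Harmonic Cross Fields and Flat Disks

### 4.1. The Quartic Differential

Let $F$ map the upper half-plane $\mathbb H$ conformally onto $D$, with $F(\infty)$ not a corner. Let $a_j\in\mathbb H$ and $c_k\in\mathbb R$ be the preimages of the singularities. Set
$$q=Q(z)\,dz^4,\qquad Q(z)=\prod_j\big[(z-a_j)(z-\bar a_j)\big]^{-d_j}\prod_k(z-c_k)^{-2m_k}.\tag{4.1}$$
Since $Q\sim z^{-8}$, the differential $q$ is regular and nonzero at $\infty$.

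**Lemma 4.1.** *The map $F$ carries the directions in which $q>0$ to the directions of the cross field.*

*Proof.* Put $G=(F')^4/Q$. We must show that $u\circ F=G/|G|$. At a boundary point $F(c)$ of angle $\alpha$, the function $F'(z)(z-c)^{1-\alpha/\pi}$ has a finite nonzero limit [13, Chapter 3]. The two sides wind equally around each $a_j$, so their ratio is $e^{i\theta}$ with $\theta$ bounded and harmonic.

On the real axis $Q>0$, so $G/|G|=\nu^4$ and $\theta\in2\pi\mathbb Z$. By the definition of $m_k$, the function $\theta$ has no jump at a corner. Hence it is constant. ∎

The metric $|Q|^{1/4}|dz|$ makes the closed half-plane, including $\infty$, into a flat disk $S$ on which the cross is parallel. The cone angle at $a_j$ is $(4-d_j)\pi/2$. The boundary is geodesic except for an angle $(2-m_k)\pi/2$ at each $c_k$.

Conversely, suppose a disk with such angles is glued from polygons by isometries preserving the pair of coordinate directions, and has axis-parallel boundary. Uniformize it, and let $\Lambda$ be its local flat coordinate. Then $d\Lambda^4$ extends by reflection to a rational differential, which is a positive multiple of one of the form (4.1).

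### 4.2. The Covering Flow

Let $\Sigma=\{a_j,\bar a_j,c_k\}$. Let $X$ be the compact, possibly disconnected, Riemann surface $v^4=Q(z)$, with projection $\mathrm{pr}(z,v)=z$. Put $\widetilde\Sigma=\mathrm{pr}^{-1}(\Sigma)$ and
$$\omega=v\,dz,\qquad \tau(z,v)=(z,iv),\qquad \rho(z,v)=(\bar z,\bar v).$$
The point $(z,v)$ represents the cross direction $1/v$ at $z$. Oriented streamlines therefore correspond to orbits of the *horizontal* flow $\omega(\dot\gamma)=1$, and $\tau^2$ reverses their orientation. The *vertical* flow is given by $\omega(\dot\gamma)=i$. Both flows preserve area.

A *saddle connection* is a horizontal orbit with both ends in $\widetilde\Sigma$. We use the following classical theorem, which goes back to Maier.

**Theorem 4.2** ([16, §11]). *Removing $\widetilde\Sigma$ and the finitely many saddle connections from $X$ leaves finitely many components. Each is either a cylinder of closed orbits or a minimal domain, in which every infinite half-orbit is dense.*

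Every closed streamline thus belongs to a band of closed streamlines, so there are no limit cycles. An infinite separatrix lifts to an orbit that is dense in a minimal domain $M$. Since it never crosses the real axis and $M$ is open, $\mathrm{pr}(M)\subset\mathbb H$.

### 4.3. Renormalized Energy

The renormalized energy $W$ is the finite part of $\frac12\int|\nabla u|^2$ after disks of radius $r\to0$ around the $b_j$ are removed. Take $F$ on the unit disk $\mathbb D$ for the moment. Up to a constant independent of the $a_j$,
$$\frac W\pi=-\sum_{i\ne j}d_id_j\log|a_i-a_j|-\sum_{i,j}d_id_j\log|1-a_i\bar a_j|-4\sum_{j,k}d_jm_k\log|a_j-c_k|+\sum_jd_j(d_j-8)\log|F'(a_j)|.\tag{4.2}$$
Indeed, Lemma 4.1 gives $|\nabla(u\circ F)|=|\nabla(\Phi+H)|$, where
$$\Phi=\sum_j d_j\log|(z-a_j)(1-\bar a_jz)|,\qquad H=4\log|F'|+2\sum_k m_k\log|z-c_k|.$$
On the unit circle, $\Phi$ has mean zero and constant normal derivative. Green's formula, with disks of radius $r/|F'(a_j)|$ removed, then yields (4.2). The discarded term $\frac12\int|\nabla H|^2$ contains any divergence at the corners.

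A Möbius substitution shows that (4.2) also holds on $\mathbb H$, with $|a_i-\bar a_j|$ in place of $|1-a_i\bar a_j|$.

Call $D$ *admissible* if each corner has angle $\pi/2$ and index $1/4$, or angle $3\pi/2$ and index $-1/4$. Then $\nu^4$ is continuous and belongs to $H^{1/2}(\partial D)$. Its Brouwer degree $d=4-\sum m_k$ is the *degree* of $D$. Smooth domains have degree four.

**Theorem 4.3** ([2, 17]; [10] for Lipschitz domains). *Let $D$ be admissible, and let $u_\varepsilon$ minimize*
$$\int_D\tfrac12|\nabla u|^2+\tfrac1{4\varepsilon^2}(1-|u|^2)^2$$
*subject to $u=\nu^4$ on $\partial D$. Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ converges to a canonical harmonic map with $|d|$ interior singularities. All have $d_j=\operatorname{sgn}d$, and their positions minimize $W$.*

We call the cross field of such a limit a *Ginzburg-Landau minimizer*.

## 5. Cross Field Topology and Quad Layouts

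We first reduce the existence of a layout to the finiteness of separatrices. We then prove finiteness, first for few positive singularities and then for generic positions.

### 5.1. Partitioning into Four-Sided Regions

**Lemma 5.1.** *If all separatrices are finite, then together with $\partial D$ they form a quad layout without T-junctions.*

*Proof.* We use the index count of [11, 18]. The separatrices are finitely many compact geodesics in $S$, so with $\partial S$ they form a finite graph. Its vertices are the singularities, crossings and endpoints. At a vertex, every available cross direction is an edge, so all angles equal $\pi/2$.

A face has no singularity inside it. If it has $k$ corners and Euler characteristic $\chi$, then Gauss-Bonnet gives $k=4\chi$. The only boundary curve of a face that could lack a corner is $\partial S$ itself. A face bounded by that curve alone would have $k=0$ and $\chi=1$, which is impossible. Hence $k>0$, so $\chi=1$ and $k=4$. Every vertex on the boundary of a face is a corner of it, so there are no T-junctions. ∎

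**Lemma 5.2.** *Every infinite separatrix lies in a simply connected open set $\Omega\subset D$ whose singularities have total index at least $5/4$.*

*Proof.* We work in $S$. Let $M$ be the minimal domain of the separatrix, and put $U=\mathrm{pr}(M)$. Triangulate $S$ geodesically so that the singularities are vertices and the projections of saddle connections meet $S$ only in the 1-skeleton. Then $U$ is a connected open union of open cells, and $S\setminus U$ is a subcomplex containing $\partial S$.

Let $K$ be the component of $S\setminus U$ containing $\partial S$, and put $\Omega=S\setminus K$. This is $U$ with its holes filled, so it is connected and simply connected. Glue the closed triangles of $\Omega$ along the edges that lie in $\Omega$. The result is a compact flat disk $\widehat\Omega$ with interior $\Omega$.

We claim that each boundary angle $\theta_x$ of $\widehat\Omega$ is at least $\pi$. Let $e$ be a boundary edge ending at $x$, and let $\Delta$ be its triangle. Then $\Delta\subset U$, since otherwise it would belong to $K$. Lift $\Delta$ to $\tilde\Delta\subset M$. The corresponding edge $\tilde e$ is not in $M$, so it lies on a saddle connection and is horizontal.

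At the endpoint of $\tilde e$ over $x$, take the open sector of angle $\pi$ that starts at $\tilde e$ on the side of $\tilde\Delta$. It contains no horizontal ray from its apex. If its radius is small, it therefore misses all saddle connections and lies in $M$. Its projection lies in $\Omega$, which proves the claim.

Gauss-Bonnet now gives
$$\frac\pi2\sum_{a_j\in\Omega}d_j=2\pi+\sum_x(\theta_x-\pi)\ge2\pi.$$
If equality held, $\partial\widehat\Omega$ would be a closed geodesic. Its nearby parallels would lift to closed horizontal orbits through $\tilde\Delta\subset M$, contradicting minimality. Thus the integer $\sum_{a_j\in\Omega}d_j$ is at least five. ∎

**Theorem 5.3.** *If a canonical harmonic cross field has at most four interior singularities of positive index, then its separatrices and $\partial D$ form a quad layout without T-junctions. In particular, this holds for every Ginzburg-Landau minimizer on an admissible domain of degree $d\le4$, and hence on every smooth simply connected domain.*

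*Proof.* The interior singularities in any region have total index at most one. By Lemma 5.2 all separatrices are finite, so Lemma 5.1 applies. The statement about minimizers follows from Theorem 4.3. ∎

### 5.2. Singularities in General Position

Call a configuration *generic* if $\int_\xi\omega\neq0$ for every nonzero class $\xi\in H_1(X,\widetilde\Sigma;\mathbb Q)$ with $\tau^2\xi=-\xi$.

**Lemma 5.4.** *Fix all indices, and fix all singularities except one interior singularity $a$ of index $1/4$. The positions of $a$ that are not generic lie in a countable union of zero sets of nonzero real-analytic functions on disks.*

*Proof.* For $a$ in a small disk around a position $a^0$, identify the homology groups by continuation. There are countably many classes $\xi$. It suffices to show that each period $\int_\xi\omega$ is real-analytic in $a$, and vanishes identically only if $\xi=0$.

Choose a polygonal Jordan arc $J\subset\mathbb C\setminus\{a^0\}$ through all other points of $\Sigma$, starting at one of them and ending at $\overline{a^0}$. Its complement in the sphere is a disk containing one branch point, which is totally ramified. Hence $X\setminus\mathrm{pr}^{-1}(J)$ is a disk. The point over $a^0$ is fixed by $\tau^2$, so it does not occur in $\partial\xi$. Thus $\xi$ is represented by a chain over $J$.

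The points of $\Sigma$ cut $J$ into subarcs. Choose one lift $e_l$ of each. Antisymmetrizing under $\tau^2$ gives rational numbers $\alpha_l,\beta_l$ with
$$\xi=\sum_l(\alpha_l+\beta_l\tau)(1-\tau^2)e_l,\qquad \int_\xi\omega=2\sum_l(\alpha_l+i\beta_l)\int_{e_l}\omega.$$

Write $\omega=(z-a)^{-1/4}(z-b)^{-1/4}R(z)\,dz$ with $b=\bar a$, and let the last subarc end at $b$. The sum is holomorphic in the independent variables $(a,b)$ near $(a^0,\overline{a^0})$. For the last segment, this follows by parametrizing it affinely. The period is therefore real-analytic in $a$. If it vanishes identically on $b=\bar a$, then the sum vanishes for all nearby $(a,b)$.

In that case, fix $b=\overline{a^0}$ and differentiate repeatedly in $a$. We obtain
$$\sum_l(\alpha_l+i\beta_l)\int_{e_l}(z-a^0)^{-k}\,\omega=0\qquad(k=0,1,2,\dots).$$
By Walsh's theorem [20], polynomials are uniformly dense in the continuous functions on a Jordan arc. Apply this to the image of $J$ under $1/(z-a^0)$. It follows that the finite measure on $J$ given by $(\alpha_l+i\beta_l)\omega$ on the $l$th subarc is zero. All coefficients vanish, and $\xi=0$. ∎

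A *connection* is a streamline in the open half-plane with both ends at singularities. Generic fields can have connections, such as the inner edge of the band parallel to a smooth boundary. The next lemma will show that they cannot trap a separatrix.

Put $Y=\mathrm{pr}^{-1}(\mathbb H\setminus\Sigma)$. The two orientations of a connection $\gamma$ lift to disjoint saddle connections $\gamma_1,\gamma_2\subset Y$. As chains, $\gamma_2=-\tau^2\gamma_1$.

**Lemma 5.5.** *Let $\gamma$ be a connection of a generic configuration with at least three positive interior singularities. There is a $\tau^2$-invariant, locally constant function $\chi_\gamma$ on $Y\setminus(\gamma_1\cup\gamma_2)$ such that:*

1. *$\chi_\gamma$ has a nonzero jump across $\gamma_1$;*
2. *$\chi_\gamma=0$ on every horizontal orbit that crosses the real axis;*
3. *$\chi_\gamma=0$ on every minimal domain contained in $Y$.*

*Proof.* The chain $\xi=\gamma_1+\gamma_2-\rho\gamma_1-\rho\gamma_2$ satisfies $\tau^2\xi=-\xi$. Its period is zero, because its four arcs are horizontal and equally long. By genericity it bounds a 2-chain. We regard this 2-chain as a locally constant function $\psi$ on the complement of the four arcs. It increases by one when $\gamma_1$ or $\gamma_2$ is crossed upward.

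Since $X$ is connected, $\psi$ is unique up to a constant. We fix the constant by requiring $\psi\circ\tau^2=-\psi$. As $\rho$ reverses orientation and $\rho\xi=-\xi$, uniqueness gives $\psi\circ\rho=\psi$. Hence $\psi=0$ at the regular fixed points of $\rho\tau^2$, which represent the normals to the real axis. Distinct horizontal orbits do not meet, so
$$\psi=0\ \text{ on every horizontal orbit crossing the real axis.}\tag{5.1}$$

We next show that $\gamma$ does not cross itself. Let $\psi_i^+$ and $\psi_i^-=\psi_i^+-1$ be the values just above and below $\gamma_i$. Label the lifts so that $\psi_1^+\ge\psi_2^+$. Then $\psi_1^+$ exceeds both $\psi_1^-$ and $\psi_2^-$. A vertical orbit leaving $\gamma_1$ upward therefore cannot meet $\gamma_1\cup\gamma_2$ again while it stays in $Y$. By Poincaré recurrence, almost every such orbit returns to $\gamma_1$ in $X$, so it must first cross the real axis.

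Thus almost every streamline leaving $\gamma$ orthogonally on one side reaches the boundary. A self-crossing of $\gamma$ would be orthogonal. Near it, the streamlines leaving one branch would run along the other branch, arbitrarily close to it on both sides. By (5.1) we would have $\psi_1^+=\psi_1^-=0$, a contradiction.

Consequently $\mathbb H$ minus the closure of $\gamma$ has at most two components. Over each of them, $\psi$ is locally constant. If the covering over a component has nontrivial monodromy, then its monodromy group contains $\tau^2$, which forces $\psi=0$ there. This applies to a component $A'$ containing a positive singularity, and such a component exists by hypothesis.

Since $\psi$ jumps, there is a second component $A$, on the other side of $\gamma$, over which the covering is trivial. The function $\chi_\gamma=\psi^2$ now satisfies (1) and (2).

Finally, $\psi$ is constant on a minimal domain $M\subset Y$. If that constant were nonzero, then $M$ would lie in a single sheet over $A\setminus\Sigma$. Such a sheet is a plane domain. In a plane domain, successive crossings of a transversal by one orbit are monotone, so no orbit is dense in an open set. This proves (3). ∎

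**Theorem 5.6.** *For every generic configuration, the separatrices and $\partial D$ form a quad layout without T-junctions. In particular, fix $D$, all indices, and all singularities except one positive interior singularity. Then the positions of that singularity for which the conclusion fails form a meager set of measure zero.*

*Proof.* Suppose there is an infinite separatrix, with minimal domain $M\subset Y$. By Lemma 5.2 there are at least five positive interior singularities. Hence $Y$ is connected and Lemma 5.5 applies.

Consider the $\tau^2$-invariant function $\mathbf 1_M+\mathbf 1_{\tau^2M}$. A saddle connection bordering $M$ does so along its whole length, so it cannot cross the real axis. Within $Y$, our function therefore jumps only across lifts of connections.

For each connection $\gamma$, subtract the multiple of $\chi_\gamma$ that removes the jump across $\gamma_1$. By symmetry this also removes the jump across $\gamma_2$. The resulting function has no jumps, so it is constant on $Y$. But it is at least one on $M$, and it is zero on the orbits that cross the real axis. This contradiction shows that all separatrices are finite. Lemmas 5.1 and 5.4 complete the proof. ∎

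Moving a singularity destroys minimality of the energy. To keep it, we can perturb the domain instead. For a small complex polynomial $P$, let $D_P$ be the image of $D$ under the injective map $w\mapsto w+\int_0^wP$. The corners keep their angles and indices.

**Corollary 5.7.** *Fix $N\ge1$. For almost every small polynomial $P$ of degree less than $2N$, every critical point of $W$ on $D_P$ with at most $N$ interior singularities gives a quad layout without T-junctions.*

*Proof.* There are countably many index vectors $(d_1,\dots,d_n)$, so fix one. By Theorem 5.3 we may assume that some $d_j=1$. The nongeneric configurations form a countable union of closed sets, which is null by Lemma 5.4 and Fubini's theorem. In the coordinates $a_j$, this set does not depend on $P$.

By (4.2), the perturbation adds $\pi\sum_j d_j(d_j-8)\log|1+P(b_j)|$ to $W$, where $b_j=F(a_j)$. The critical point equations therefore have the form
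$$P'(b_j)=\kappa_j(a)\big(1+P(b_j)\big),\qquad j=1,\dots,n,$$
with smooth functions $\kappa_j$. By Hermite interpolation, these are $n$ independent affine conditions on $P\in\mathbb C^{2N}$.

The solutions $(a,P)$ thus form a smooth affine bundle over the configuration space, of total real dimension $4N$. Its part over the nongeneric configurations is null. The projection to $\mathbb C^{2N}$ is a smooth map between manifolds of equal dimension, so the image of that part is null. ∎

## 6. Minimizers with Dense Separatrices

**Theorem 6.1.**

1. *For every $d\ge5$, there is an admissible domain of degree $d$ whose Ginzburg-Landau minimizer is unique and has a separatrix that is dense in an open set.*
2. *There is a simply connected domain with analytic boundary on which a nondegenerate local minimum of $W$ has such a separatrix. The field has five singularities of index $1/4$ and one of index $-1/4$.*

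We first construct minimizers with a mirror symmetry. We then alter their flat disks slightly to create an irrational rotation. Finally, we adjust the domain so that the altered field is again a minimizer. Configurations are taken up to relabeling, and additive constants in $W$ are ignored.

We repeatedly use the following consequence of the implicit function theorem.

**(S)** Suppose $W_\lambda\to W$ in $C^2_{\rm loc}$, and $a$ is a nondegenerate local minimum of $W$. Then eventually $W_\lambda$ has exactly one critical point near $a$. It is a nondegenerate local minimum and tends to $a$. If $a$ is the unique global minimum of $W$, and the sets $\{W_\lambda\le W(a)+1\}$ lie in a fixed compact set, then this point is the unique global minimum of $W_\lambda$.

### 6.1. Symmetric Minimizers

**Degree five.** For large $L$, put $(p_1,\dots,p_5)=(1,L,L^3,L^4,L^5)$. Define $F$ and $F_0$ on $\mathbb H$ by
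$$F_0'(z)=\prod_{k=2}^5(z+ip_k)^{-1/2},\qquad F'(z)=\Big(\frac z{z+i}\Big)^{1/2}F_0'(z).$$
The map $F_0$ is regular at $\infty$, and $\arg F_0'$ increases monotonically by $2\pi$ along $\mathbb R$. So $F_0$ maps onto a bounded convex domain. Integrating $(F\circ F_0^{-1})'$ along segments shows that $F$ is injective up to the boundary whenever
$$\sup|\arg(F'/F_0')|<\pi/2.\tag{6.1}$$
This is the Noshiro-Warschawski criterion. Here the supremum is $\pi/4$.

The image of $F$ has one corner, of angle $3\pi/2$. Its boundary is $C^{1,2/3}$ up to the corner and analytic elsewhere, so it is admissible of degree five. By (4.2),
$$\frac W\pi=-\sum_{i\neq j}\log\big(|a_i-a_j||a_i-\bar a_j|\big)+\sum_j\Big(-\log\operatorname{Im}a_j+\frac12\log|a_j|+\frac72\sum_k\log|a_j+ip_k|\Big).$$

Order the points by increasing modulus and write $a_j=p_j\zeta_j$. For $i<j$, both $|a_i-a_j|$ and $|a_i-\bar a_j|$ are at most $2|a_j|$. Also $|a_j+ip_k|\ge\max(|a_j|,p_k)$. Therefore
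$$\frac W\pi\ge\sum_j\big(\phi_j(\log|a_j|)-\log\sin\arg a_j\big)-C,\qquad \phi_j(r)=\frac72\sum_k\max(r,\log p_k)-\Big(4j-\frac72\Big)r.$$
The convex function $\phi_j$ has one-sided slopes $-j/2$ and $(7-j)/2$ at $\log p_j$. With $K_L=\sum_j\phi_j(\log p_j)$, it follows that
$$\frac W\pi-K_L\ge\sum_j\Big(\frac12\big|\log|\zeta_j|\big|-\log\sin\arg\zeta_j\Big)-C.\tag{6.2}$$
The constant is independent of $L$, and the right side has compact sublevel sets in $\mathbb H^5$. Since $W\to\infty$ at collisions, $W$ also has compact sublevel sets in the configuration space.

As $L\to\infty$, the left side of (6.2) converges in $C^2_{\rm loc}$ to $\sum_jE_j(\zeta_j)$, where
$$E_j(\zeta)=-\log\operatorname{Im}\zeta+\Big(1-\frac j2\Big)\log|\zeta|+\frac72\log|\zeta+i|.$$
For $\zeta=e^{r+i\theta}$, this equals
$$\Big(\frac74-\frac j2\Big)r-\log\sin\theta+\frac74\log(2\cosh r+2\sin\theta).$$
Its derivative with respect to $\sin\theta$ is at most $-1/(8\sin\theta)$. On $\theta=\pi/2$, its second derivative in $r$ is positive. Hence $E_j$ has a unique minimum, which is nondegenerate and lies at $\zeta=ij/(7-j)$.

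By (S), for large $L$ the energy $W$ has a unique global minimum, and it is nondegenerate. Uniqueness forces mirror symmetry, so
$$a_j=iy_j,\qquad y_j/p_j\to j/(7-j).\tag{6.3}$$
We fix $L$ large enough for this and for (6.5) below.

**Degree $d>5$.** Transfer $F$ to $\mathbb D$ so that the corner is at $-1$ and the mirror is the real diameter. Choose a conjugation-invariant set of distinct points $x_6,\dots,x_d\in\partial\mathbb D\setminus\{-1\}$. For small $\eta>0$, multiply $F'$ by
$$\prod_{k=6}^d\Big(\frac{z-x_k}{z-(1+\eta)x_k}\Big)^{1/2}.$$
Each factor has argument in $[-\pi/4,\pi/4]$ and tends to one away from $x_k$. The original ratio $F'/F_0'$ has argument strictly inside that interval at each $x_k$. Thus (6.1) persists, and the new domain is admissible of degree $d$. Its energy is
$$\frac{W_\eta}\pi=-\sum_{i\ne j}\log\big(|a_i-a_j||1-a_i\bar a_j|\big)+\sum_j\Big(-\log(1-|a_j|^2)+U(a_j)+\sum_{k\ge6}U_k(a_j)\Big).$$
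Here $U(a)-\frac12\log|a+1|$ is smooth on $\overline{\mathbb D}$, and
$$U_k(a)=\tfrac12\log|a-x_k|+\tfrac72\log|a-(1+\eta)x_k|\ \ge\ 4\log|a-x_k|.$$

Given a configuration, find a closest pair $(a_j,x_k)$ and relabel both members with $d$. Repeat with the remaining points, down to the label six. For $k\ge6$, write $a_k=x_k(1+i\eta\zeta_k)$, so that $\zeta_k\in\mathbb H$. The terms of $W_\eta/\pi$ that are not in $W(a_1,\dots,a_5)/\pi$ fall into three groups.

- For $j<k$, both $|a_j-a_k|$ and $|1-a_j\bar a_k|$ are at most $2|a_j-x_k|$. So the interaction of this pair, plus $U_k(a_j)$, is at least $-4\log2$.
- For $6\le l<k$, we have $|a_k-x_l|\ge|x_k-x_l|/2$. So $U_l(a_k)\ge-C$.
- The sum $-\log(1-|a_k|^2)+U(a_k)+U_k(a_k)$ is at least $3\log\eta+E_1(\zeta_k)-C$. Away from $-1$, this follows from $1-|a_k|^2\le2\eta\operatorname{Im}\zeta_k$. Near $-1$, the sum is bounded below while $3\log\eta+E_1(\zeta_k)$ is bounded.

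Adding these estimates gives
$$\frac{W_\eta}\pi-3(d-5)\log\eta\ \ge\ \frac{W(a_1,\dots,a_5)}\pi+\sum_{k\ge6}E_1(\zeta_k)-C.\tag{6.4}$$
The constant is uniform in small $\eta$ and under small displacements of the $x_k$. As $\eta\to0$, the left side converges in $C^2_{\rm loc}$ to the right side with a different constant. By (S), $W_\eta$ has a unique global minimum, which is nondegenerate and symmetric. Its first five points tend to those of (6.3), and $a_k\to x_k$ for $k\ge6$.

**A smooth domain.** In the degree five map on $\mathbb H$, replace the factor $z^{1/2}$ by $(z+i\eta)^{1/2}$. Condition (6.1) persists, and the boundary is now analytic. Add a singularity $a_0=\eta\zeta_0$ of index $-1/4$. By (4.2), up to a constant,
$$\frac{W_\eta}\pi-\frac72\log\eta\ \longrightarrow\ \frac{W(a_1,\dots,a_5)}\pi-\log\operatorname{Im}\zeta_0+\frac92\log|\zeta_0+i|$$
in $C^2_{\rm loc}$. The last two terms have a nondegenerate minimum at $\zeta_0=2i/7$. By (S), we obtain a nondegenerate local minimum of $W_\eta$. By local uniqueness, all six points lie on the mirror.

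### 6.2. An Irrational Rotation

**Lemma 6.2.** *Take $L$ large and then $\eta$ small. In each example above, the two halves of the flat disk contain mirror copies of a trapezoid with vertices*
$$V_0=(0,0),\quad V_1=(-s,s),\quad V_2=(-s,h-s),\quad T=(0,h),\qquad 0<2s<h.$$
*The path $V_0V_1V_2T$ lies on the mirror, and the only singularities in the trapezoid are $V_0,V_1,V_2$. For $s\le y\le h-s$, the streamline leaving one copy to the right at $(0,y)$ next enters the other copy at $(0,y)$, without meeting a singularity on the way.*

*Proof.* In degree five, $Q=z^2/\prod_j(z^2+y_j^2)$. By the Schwarz-Christoffel formula, $\int_0^zQ^{1/4}dz$ maps the first quadrant onto a convex heptagon. Its vertices $V_0,\dots,V_6$ are the images of $0,iy_1,\dots,iy_5,\infty$. The side $V_0V_6$ lies on the positive real axis. The sides $V_jV_{j+1}$, $j=0,\dots,5$, form the mirror and have directions
$$3\pi/4,\quad\pi/2,\quad\pi/4,\quad0,\quad-\pi/4,\quad-\pi/2.$$
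With $y_0=0$ and $y_6=\infty$, their lengths are
$$\ell_j=\int_{y_j}^{y_{j+1}}y^{1/2}\prod_{k=1}^5|y^2-y_k^2|^{-1/4}\,dy.$$
By (6.3), $\ell_0\asymp L^{-13/2}$, $\ell_1\asymp L^{-11/2}$ and $\ell_5\asymp L^{-5}$. Put $s=\ell_0/\sqrt2$ and $h=2s+\ell_1$. For large $L$,
$$h<\ell_5.\tag{6.5}$$

The vertices $V_3,V_4,V_5$ then lie above height $h$. So the vertical segment from $V_0$ meets $V_2V_3$ at $T$ and cuts off the trapezoid. Each horizontal segment going right from $(0,y)$, $s\le y\le h-s$, meets the mirror side $V_5V_6$ orthogonally. It then retraces its path in the other half.

For $d>5$, the flat metrics converge to this one away from the $x_k$ as $\eta\to0$, after normalizing their scale. The trapezoid and the compact family of horizontal segments avoid the $x_k$, and the crossings with the mirror are transverse. They therefore persist. The angles between the mirror and the cross are multiples of $\pi/4$ by symmetry, so they are unchanged.

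In the smooth example, the Schwarz-Christoffel image is a nearby heptagon with a thin rectangle attached below its base. The point $V_0$ is now the negative singularity, and the same argument applies. ∎

For $t$ slightly larger than $s$, replace the two trapezoids by quadrilaterals $A$ and $B$ with the following vertices.

| | $V_0$ | $V_1$ | $V_2$ | $T$ |
|---|---|---|---|---|
| $A$ | $(0,0)$ | $(-s,t)$ | $(-t,h-s)$ | $(0,h)$ |
| $B$ | $(0,0)$ | $(-t,s)$ | $(-s,h-t)$ | $(0,h)$ |

Attach the sides $V_0T$ to the rest of the disk as before. Glue the sides $V_0V_1$, $V_1V_2$ and $V_2T$ of $A$ to those of $B$ by, respectively,
$$g_0(x,y)=(-y,-x),\qquad g_1(x,y)=(-s-t-x,\ y+s-t),\qquad g_2(x,y)=(y-h,\ x+h).$$
These isometries preserve the pair of coordinate directions. Call the resulting flat disk $S_t$. Its total angles at the vertices are multiples of $\pi/2$ that depend continuously on $t$, so they are unchanged. By Section 4.1, $S_t$ carries a canonical harmonic cross field with the same indices as before.

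**Lemma 6.3.** *If $(t-s)/(h-2s)$ is irrational, then $S_t$ has a separatrix that is dense in an open set.*

*Proof.* Put $\delta=t-s$. Follow a streamline entering $A$ leftward at height $y\in(s,h-s)$.

If $y>t$, it meets $V_1V_2$. By $g_1$, it then crosses $B$ rightward at height $y-\delta$.

If $y<t$, it meets $V_0V_1$. By $g_0$, it travels upward in $B$ along $x=-y$ until it meets $V_1V_2$. By $g_1^{-1}$, it continues upward in $A$ along $x=y-s-t$ until it meets $V_2T$. By $g_2$, it then crosses $B$ rightward at height $y-\delta+(h-2s)$.

By Lemma 6.2, it next enters $A$ at the height at which it left $B$. The return map is therefore the rotation
$$y\mapsto y-\delta\pmod{h-2s}.$$
The only heights that lead to a singularity are $y\equiv s$ and $y\equiv s+\delta$.

The separatrix leaving $V_2$ rightward in $B$ has successive heights $s-k\delta$ modulo $h-2s$, for $k\ge1$. By irrationality it avoids both singular heights, and its heights are dense in $[s,h-s]$. It is therefore dense in the band of Lemma 6.2. ∎

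### 6.3. Adjusting the Domain

*Proof of Theorem 6.1.* Fix one of the examples of Section 6.1, written on $\mathbb D$, with minimum $a$. Let $t\downarrow s$ through the values in Lemma 6.3.

There are piecewise affine homeomorphisms from the original flat disk to $S_t$ whose dilatations tend to one. Uniformize $S_t$ so that the induced quasiconformal self-maps of $\mathbb D$ fix three boundary points, including $-1$. By compactness of normalized quasiconformal maps [12], they converge uniformly to the identity. Hence the interior singularities $a^t$ of $S_t$ tend to $a$, and any additional corners $x_k^t$ tend to $x_k$.

Define $F_t'$ by the same formula as $F'$, with $x_k^t$ in place of $x_k$, and multiply it by $e^{P_t}$ for a polynomial $P_t$ with $P_t(0)=0$. By (4.2), this factor adds
$$\pi\sum_jd_j(d_j-8)\operatorname{Re}P_t(a_j)$$
to the energy. Without the factor, the gradient of the energy at $a^t$ tends to zero. Choose $P_t'$ by Lagrange interpolation at the points $a_j^t$ to cancel that gradient. Then $P_t\to0$, and $a^t$ is a critical point of the new energy.

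For $t$ near $s$, condition (6.1) still holds. So $F_t(\mathbb D)$ is a Jordan domain with the same regularity and corner angles as before. By (S), $a^t$ is a nondegenerate local minimum.

In the examples with corners, (6.2) and (6.4) keep the relevant sublevel sets in a fixed compact set, since $P_t$ is uniformly small. There $a^t$ is the unique global minimum, and by Theorem 4.3 it gives the unique Ginzburg-Landau minimizer.

In every case the flat disk of the field is $S_t$, up to scale. Lemma 6.3 supplies the dense separatrix. ∎

## 7. Discussion and Future Directions

Every Ginzburg-Landau minimizer on every admissible domain of degree $d$ gives a quad layout without T-junctions if and only if $d\le4$. In higher degree the layout exists for almost every small perturbation of the domain.

The field in Theorem 6.1(2) satisfies all hypotheses of [18, Theorems 5.4 and 5.7] and has no limit cycle, yet its separatrices do not form a finite graph. The proof in [18] applies Schwartz's version of the Poincaré-Bendixson theorem [14] to the covering surface. That theorem does not exclude a recurrent orbit whose closure contains singularities, and the covering surface can have positive genus. Theorems 5.3 and 5.6 give two conditions under which the intended conclusion holds.

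Simple connectivity is essential to our method. Around a hole, the harmonic conjugate of the phase can have a period, so the flat metric may return rescaled and limit cycles become possible. It would be useful to know the least number of T-junctions needed in that setting.

Our results also concern exact fields, and they give no bound on the number of faces. Quantitative bounds, and their stability under discretization, are natural next questions.

## References

[1] P.-A. Beaufort, J. Lambrechts, F. Henrotte, C. Geuzaine, and J.-F. Remacle, *Computing cross fields: a PDE approach based on the Ginzburg-Landau theory*, Procedia Eng., 203 (2017).

[2] F. Bethuel, H. Brezis, and F. Hélein, *Ginzburg-Landau Vortices*, Birkhäuser, 1994.

[3] T. Bridgeland and I. Smith, *Quadratic differentials as stability conditions*, Publ. Math. IHÉS, 121 (2015).

[4] G. Bunin, *A continuum theory for unstructured mesh generation in two dimensions*, Comput. Aided Geom. Design, 25 (2008).

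[5] J. Dai, Z. Qiao, and D. Wang, *An efficient and stable diffusion generated method for quadrilateral mesh generation in general domains*, arXiv:2605.27854.

[6] P. Deligne and G. D. Mostow, *Monodromy of hypergeometric functions and non-lattice integral monodromy*, Publ. Math. IHÉS, 63 (1986).

[7] N. Kowalski, F. Ledoux, and P. Frey, *A PDE based approach to multidomain partitioning and quadrilateral meshing*, Proc. 21st International Meshing Roundtable, Springer, 2013.

[8] N. Lei, X. Zheng, Z. Luo, F. Luo, and X. Gu, *Quadrilateral mesh generation II: meromorphic quartic differentials and Abel-Jacobi condition*, arXiv:1907.00216.

[9] H. Masur and A. Zorich, *Multiple saddle connections on flat surfaces and the principal boundary of the moduli spaces of quadratic differentials*, Geom. Funct. Anal., 18 (2008).

[10] A. Monteil, R. Rodiac, and J. Van Schaftingen, *Ginzburg-Landau relaxation for harmonic maps on planar domains into a general compact vacuum manifold*, Arch. Ration. Mech. Anal., 242 (2021); arXiv:2008.13512.

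[11] A. Myles, N. Pietroni, and D. Zorin, *Robust field-aligned global parametrization*, ACM Trans. Graph., 33 (2014).

[12] O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

[13] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[14] A. J. Schwartz, *A generalization of a Poincaré-Bendixson theorem to closed two-dimensional manifolds*, Amer. J. Math., 85 (1963).

[15] B. Shapiro and G. Tahar, *On existence of quasi-Strebel structures for meromorphic $k$-differentials*, arXiv:2002.10280.

[16] K. Strebel, *Quadratic Differentials*, Springer, 1984.

[17] M. Struwe, *On the asymptotic behavior of minimizers of the Ginzburg-Landau model in 2 dimensions*, Differential Integral Equations, 7 (1994).

[18] R. Viertel and B. Osting, *An approach to quad meshing based on harmonic cross-valued maps and the Ginzburg-Landau theory*, SIAM J. Sci. Comput., 41 (2019); arXiv:1708.02316.

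[19] R. Viertel, B. Osting, and M. Staten, *Coarse quad layouts through robust simplification of cross field separatrix partitions*, arXiv:1905.09097.

[20] J. L. Walsh, *Interpolation and Approximation by Rational Functions in the Complex Domain*, Amer. Math. Soc., 1935.
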